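\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Nonuniqueness for tug-of-war]{Nonuniqueness for continuous time tug-of-war games with a measurable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{normalized $p(x)$-Laplacian, stochastic differential game, viscosity solution, nonuniqueness, measurable coefficients.}
\subjclass[2020]{91A15, 49L25, 35K65, 35A02}

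\begin{abstract}
For a Lipschitz exponent $p$, the continuous time tug-of-war game has a value, which is the unique viscosity solution to a terminal value problem for the parabolic normalized $p(x,t)$-Laplacian. We prove that this theory does not extend to measurable exponents. In every dimension $n\geq4$ we construct a time independent exponent with $2<\inf p\le\sup p<\infty$ that is smooth outside a single arc. Two ways of smoothing it in shrinking neighborhoods of the arc give game values with different limits. The terminal value problem has uncountably many viscosity solutions, and the comparison principle fails for strict sub- and supersolutions of class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the terminal value problem
\begin{equation}\label{tvp}
\begin{cases}
\partial_tu+\Delta_p^Nu+\langle\mu,Du\rangle=ru&\text{in }\R^n\times(0,T),\\
u(x,T)=g(x)&\text{on }\R^n,
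\end{cases}
\end{equation}
where $\mu\in\R^n$, $r\ge0$, and
\[
\Delta_p^Nu=\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}
\]
is the normalized $p$-Laplacian with a variable exponent. For a Lipschitz exponent, Heino \cite{H} proved that \eqref{tvp} has a unique viscosity solution and that this solution is the value of a stochastic differential game. The ellipticity constants depend only on the range of $p$. It is therefore natural to ask whether the game still determines a value when $p$ is merely measurable. We show that for $n\ge4$ it does not, even if $p>2$ is independent of time and smooth off an arc.

The link between tug-of-war games and $p$-Laplace type equations originates in \cite{PSSW,PS}. It was extended to parabolic equations in \cite{MPR} and to games in continuous time in \cite{AB}. Games with varying probabilities, and their H\"older estimates, were studied in \cite{PR,AHP}, and gradient estimates for regular variable exponents were obtained in \cite{FZ}. Uniqueness theorems for such equations assume regularity of the coefficients, see \cite{PR,H}, and also \cite{Kr} for Isaacs equations. The closest negative result is the theorem of Nadirashvili \cite{Na}, see also Safonov \cite{Sa}. It states that in dimension at least three, different smooth approximations of a linear uniformly elliptic equation with measurable coefficients can select different solutions. Our main theorem is its counterpart for tug-of-war.

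The main difficulty is that the linear examples use a whole matrix of rough coefficients. Here only the scalar $p$ is available, and it acts in a direction chosen by the solution. If this direction is frozen, no such example exists: multiplying $\partial_tu+\Delta u+(p-2)u_{11}=0$ by $u_{11}$ leads to an $L^2$ bound for the second derivatives, for every measurable $p$. Our example instead exploits the singularity of the operator at critical points. We build sub- and supersolutions whose gradients vanish on a snowflake curve, although the functions are not constant along it. This curve acts as a hidden boundary, on which the equation does not determine the time derivative.

\subsection{SDG formulation}
We recall the game of \cite{H} for a Lipschitz exponent $p=p(x)$ with values in a compact subinterval of $(1,\infty)$. Player $k\in\{1,2\}$ chooses a progressively measurable direction $a_k\in\mathbb S^{n-1}$ and a bounded intensity $c_k\ge0$. The state starts from $x$ at time $t$ and follows
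\[
dX=\big(\mu+(c_1+c_2)(a_1+a_2)\big)\,ds+\sum_{k=1}^2\Big[\sqrt{p(X)-1}\,a_k;\ P_{a_k}^\perp\Big]\,dW^k .
\]
Here $W^1,W^2$ are independent $n$-dimensional Brownian motions, and the columns of $P_a^\perp$ form an orthonormal basis of $a^\perp$. The pay-off is $\mathbb E[e^{-r(T-t)}g(X(T))]$, where $g$ is positive, bounded and Lipschitz. The lower and upper values are defined by letting one player use a bounded nonanticipating strategy against the controls of the other.

By \cite[Theorems 1.3 and 1.4]{H} the two values coincide. Their common value, which we denote by $U_p$, is the only viscosity solution to \eqref{tvp} of at most linear growth. Moreover, continuous sub- and supersolutions of at most linear growth obey the comparison principle \cite[Theorem 4.3]{H}. We use nothing else about the game.

For a measurable exponent the state equation need not be well posed. As in the linear theory \cite{CEF,Na}, one then defines the value by approximation.

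\begin{definition}\label{def:good}
Let $p:\R^n\to[\pmin,\pmax]\subset(1,\infty)$ be measurable. A good solution to \eqref{tvp} is a locally uniform limit on $\R^n\times[0,T]$ of values $U_{p_j}$, where the $p_j:\R^n\to[\pmin,\pmax]$ are Lipschitz and $p_j\to p$ almost everywhere.
\end{definition}

Good solutions exist and are viscosity solutions, by Lemmas \ref{lem:compact} and \ref{lem:stable} below. In particular, if $p$ is Lipschitz, then every approximation leads to $U_p$.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:main}
Let $n\geq4$. There are numbers $2<\pmin<\pmax<\infty$, a compact Jordan arc $K$ contained in a two-dimensional plane of $\R^n$, a point $x_0\in K$, a positive bounded Lipschitz function $g$, and exponents $p,p_j^+,p_j^-:\R^n\to[\pmin,\pmax]$ with the following properties.
\begin{enumerate}
\item[(i)] The function $p$ is smooth in $\R^n\setminus K$, is constant outside a compact set, and belongs to $W^{1,n-2}_{\rm loc}(\R^n)$.
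\item[(ii)] The functions $p_j^\pm$ are smooth in $\R^n$, and $p_j^\pm(x)=p(x)$ whenever $\dist(x,K)\ge1/j$.
\item[(iii)] For all $T>0$, $\mu\in\R^n$ and $r\ge0$ there is $T_0\in(0,T)$ such that, for every $t\in[T-T_0,T]$,
\begin{align*}
\liminf_{j\to\infty}U_{p_j^+}(x_0,t)&\ge g(x_0)+(T-t),\\
\limsup_{j\to\infty}U_{p_j^-}(x_0,t)&\le g(x_0)-(T-t).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $t\in[T-T_0,T)$ and $|\xi-g(x_0)|<T-t$. Then \eqref{tvp} has a good solution $u$ with $u(x_0,t)=\xi$. In particular, \eqref{tvp} has uncountably many bounded continuous viscosity solutions.
\end{corollary}

The next theorem shows that the phenomenon does not depend on how the equation is interpreted at the discontinuities of $p$.

\begin{theorem}\label{thm:comp}
For the same $p$, and for all $T,\mu,r$, there are a bounded open set $\Omega\ni x_0$, a number $T_0\in(0,T)$ and functions $\underline w,\ol w\in C^1(\ol\Omega\times[T-T_0,T])$ with the following properties.
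\begin{enumerate}
\item[(i)] For $x\in\Omega\setminus K$ they are smooth, have nonzero spatial gradients, and are a strict subsolution and a strict supersolution, respectively.
\item[(ii)] No $C^2$ function of $x$ touches $\underline w(\cdot,t)$ or $\ol w(\cdot,t)$ from above or from below at a point of $K\cap\Omega$.
\item[(iii)] We have $\underline w\le\ol w$ for $t=T$ and for $x\in\partial\Omega$, but $\underline w(x_0,t)>\ol w(x_0,t)$ for all $t<T$.
\end{enumerate}
\end{theorem}

The construction requires a large $\pmax$, which we do not compute. We make no claim about dimensions two and three, or about continuous exponents.

\subsection{An outline of the proofs of Theorems \ref{thm:main} and \ref{thm:comp}}
In Section \ref{sec:snow} we construct coordinates around a planar snowflake curve $\Gamma$ of dimension $\beta<2$. One coordinate, $\varphi$, is strictly monotone along $\Gamma$, but its gradient is of size $d^{\beta-1}$, where $d$ plays the role of the distance to $\Gamma$. Functions of this kind go back to Whitney \cite{Wh}; see \cite{No} for quasi-arcs and \cite{Tu} for extensions of snowflake parametrizations to the plane.

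In Section \ref{sec:pair} we add to $\varphi$ a saddle in the variables orthogonal to the plane. This gives two functions $u^+\le-u^-$ that agree on $\Gamma$. Each of $u^+,u^-$ is a strict subsolution, with margin $d^{\beta-2}$, for an exponent of its own. Since $\varphi$ is not constant on $\Gamma$, we can also arrange that their gradients are nowhere parallel off $\Gamma$.

In Section \ref{sec:corr} we use this transversality to add corrugations, in the spirit of Nash \cite{Nash}. Afterwards a single exponent serves both functions. The margin $d^{\beta-2}$ is unbounded, so it absorbs a time derivative of either sign. In Section \ref{sec:limit} we truncate the construction at a small scale in favor of one function or the other, and compare with the game values.

\section{Preliminaries}\label{sec:pre}

All exponents are independent of time. The letters $c,C$ denote positive constants that may change from line to line. We write
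\[
\Delta_\infty f=\langle D^2f\,Df,Df\rangle,\qquad Nf=|Df|^{-2}\Delta_\infty f,
\]
so that $\Delta^N_p=\Delta+(p-2)N$. If $Df\neq0$ and $\Phi'>0$, then
\begin{equation}\label{chain}
\Delta_p^N\Phi(f)=\Phi'(f)\Delta_p^Nf+(p-1)\Phi''(f)|Df|^2 .
\end{equation}

\begin{definition}
Let $I(x)$ be the closed interval between the essential lower and upper limits of $p$ at $x$. A continuous function $u$ is a viscosity subsolution if the following holds. Whenever $\phi\in C^{2,1}$ and $u-\phi$ has a local maximum at $(x,t)\in\R^n\times(0,T)$, there are $q\in I(x)$ and a unit vector $\nu$ with $D\phi=|D\phi|\nu$ such that, at this point,
\begin{equation}\label{visc}
\partial_t\phi+\Delta\phi+(q-2)\langle D^2\phi\,\nu,\nu\rangle+\langle\mu,D\phi\rangle-ru\ge0 .
\end{equation}
Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

For continuous $p$ this is the notion used in \cite{H}. In the next two lemmas, $g$ and $[\pmin,\pmax]$ are fixed.

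\begin{lemma}\label{lem:compact}
For all Lipschitz $q:\R^n\to[\pmin,\pmax]$ we have $0\le U_q\le\sup g$ and
\begin{equation}\label{modulus}
|U_q(x,t)-g(x)|\le C(T-t)^{1/2},
\end{equation}
with $C$ independent of $q$. The family $\{U_q\}$ is relatively compact under locally uniform convergence on $\R^n\times[0,T]$.
\end{lemma}

\begin{proof}
The first bounds follow by comparison with constants. Let $L$ be the Lipschitz constant of $g$ and let $0<\eps\le1$. For $C$ large, the functions
\[
g(x_1)\pm\big(L(|x-x_1|^2+\eps)^{1/2}+C\eps^{-1/2}(T-t)\big)
\]
are super- and subsolutions for every $q$. Comparison at $x=x_1$ with $\eps=\min\{1,T-t\}$ gives \eqref{modulus}. The interior H\"older estimate \cite{KS}, \cite[Part I, Theorem 4.19]{Wa} depends only on the range of $q$. It applies up to $t=0$, since the solutions extend to earlier times. Together with \eqref{modulus} it gives equicontinuity.
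\end{proof}

\begin{lemma}\label{lem:stable}
Every good solution is a viscosity solution.
\end{lemma}

\begin{proof}
Let $U_{p_j}\to u$. Suppose that $u-\phi$ has a strict local maximum at a point where \eqref{visc} fails for all permitted $q$ and $\nu$. Then there are $\eps>0$, a small cylinder $Q$ around the point and a closed interval $I$ such that $p\in I$ a.e.\ in $Q$ and the following holds. The left side of \eqref{visc} is at most $-\eps$ in $Q$, for all $q\in I$ and all unit vectors $\nu$ such that some nonnegative multiple of $\nu$ lies within $\eps$ of $D\phi$.

The Lipschitz functions $f_j=\dist(p_j,I)\sup_Q\|D^2\phi\|$ tend to zero in $L^{n+3}(Q)$. Let $\mathcal P^+$ be the maximal Pucci operator with the ellipticity constants of our equations. The problem $\partial_t\omega_j+\mathcal P^+(D^2\omega_j)=-f_j$ in $Q$, with zero terminal and lateral data, has a solution of class $C^{2,1}$ in the interior. On smaller cylinders it satisfies $|\omega_j|+|D\omega_j|\le C\|f_j\|_{L^{n+3}(Q)}$, see \cite{Wa,CKS}. Hence $U_{p_j}-\phi-\omega_j$ has local maxima converging to the given point. There the subsolution property of $U_{p_j}$ gives
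\[
0\le-\eps+f_j+\partial_t\omega_j+\mathcal P^+(D^2\omega_j)+o(1)=-\eps+o(1),
\]
a contradiction. The supersolution property is proved in the same way.
\end{proof}

We shall choose exponents by the following rule. Fix a smooth $\vartheta_0:\R\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals one on $[1,\infty)$.

\begin{lemma}\label{lem:select}
Let $L_k,N_k$ be finitely many numbers in $[-M,M]$ such that $\min_kL_k\ge1$ or $\min_kN_k\geq1$. Let $\Lambda\ge2M+2$, and set
\[
\Theta=\prod_k\vartheta_0(N_k),\qquad q=2+\Lambda^{2\Theta-1}.
\]
Then $L_k+(q-2)N_k\ge1/2$ for every $k$.
\end{lemma}

\begin{proof}
If $\Theta=1$, then $N_k\ge1/2$ and $L_k+\Lambda N_k\ge1$. If $\Theta<1$, then $L_k\ge1$ for all $k$. In that case either $\Theta>0$ and all $N_k$ are positive, or $\Theta=0$ and $L_k+N_k/\Lambda\ge1/2$.
\end{proof}

\section{Coordinates around a snowflake curve}\label{sec:snow}

We need an isotopy of the plane that deforms a line into a snowflake, with scale invariant estimates. We write $\zeta=(\varphi,\psi)\in\R^2$ and identify $\R^2$ with $\mathbb C$.

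\begin{lemma}\label{lem:snow}
There are $\beta\in[7/4,2)$ and homeomorphisms $F_\sigma$ of $\R^2$, $\sigma\geq0$, such that $(\sigma,\zeta)\mapsto(\sigma,F_\sigma(\zeta))$ is a homeomorphism of $[0,\infty)\times\R^2$ and a smooth local diffeomorphism outside $\{\sigma=\psi=0\}$. If $\varrho:=\sigma+|\psi|^{1/\beta}\in(0,4]$, then
\begin{equation}\label{Fest}
|\partial_\sigma F|\le C,\qquad|D_\zeta F|\le C\varrho^{1-\beta},\qquad|D^k_{\sigma,z}F_\sigma^{-1}(z)|\le C_k\varrho^{\beta-k}\quad(k\ge1)
\end{equation}
at $z=F_\sigma(\zeta)$, and $\partial_\sigma F=0$ if $\sigma\le\varrho/C$. Moreover,
\begin{equation}\label{holder}
|F_0(\varphi,0)-F_0(\varphi',0)|\le C|\varphi-\varphi'|^{1/\beta}\qquad\text{for }|\varphi-\varphi'|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: tiles.} Let $R=[0,1]\times[-\frac14,\frac14]$ and $Q=[0,1]\times[-\frac12,\frac12]$. We fix three smooth orientation preserving embeddings $E:R\to Q$, called tiles: the identity, a left bend and a right bend. Each tile is the identity for $\varphi\le1/8$ and a rigid motion for $\varphi\ge7/8$, and it maps $\{0<\varphi<1\}$ into the interior of $Q$. It maps the right side of $R$ onto the middle half of the right, upper or lower side of $Q$, which we call the exit side. We also require $E(R)$ to be a neighborhood in $Q$ of the broken line that runs from the origin through the center of $Q$ to the midpoint of the exit side. For a bend, a smoothed quarter annulus of radii $1/8$ and $5/8$ with straight ends will do.

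Let $m$ be a large odd integer, and divide $Q$ into $m^2$ equal squares. The broken line passes through exactly $m$ of them. We lengthen this chain of squares by inserting vertical hairpins in $(0,\frac18)\times(0,\frac14)$. For large $m$, this yields a chain of any prescribed odd number $b\in[m,m^2/40]$ of distinct squares, in which consecutive squares share a side. The chain lies in the interior of $E(R)$, apart from its entry and exit sides. We fix $m$ and one such $b\ge m^{7/4}$ for all three tiles, and set
\[
\beta=\log b/\log m\in[7/4,2),\qquad\lambda=b/m.
\]

In each square of the chain we place the rotated and scaled tile that joins its entry side to its exit side. These $b$ copies fit together to a smooth embedding
\[
E':R'\to E(R),\qquad R'=[0,1]\times[-\tfrac1{4b},\tfrac1{4b}],
\]
where $R'$ is regarded as a row of $b$ copies of $R/b$. Near the side $\varphi=i$ of $R'$, $i\in\{0,1\}$, we have $E^{-1}E'(\zeta)=i+\lambda(\zeta-i)$.

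\emph{Step 2: isotopies.} Let $S^\tau$ be the flow of a smooth $1$-periodic vector field that is radial about each integer $i$, equals $(\log\lambda)(\zeta-i)$ for $|\zeta-i|\le1/8$, and vanishes at distance at least $1/5$ from the integers. It preserves $R$ and the lines $\varphi=i$. The embeddings $S^1$ and $E^{-1}E'$ of $R'$ into $R$ agree near the vertical sides of $R'$, and they map the rest of $R'$ into the interior of $R$.

Each of the two image bands cuts $R$ into two discs. By the smooth Schoenflies theorem and the uniqueness of collars \cite[Chapters 8 and 9]{Hi}, the map $E^{-1}E'(S^1)^{-1}$ therefore extends to a diffeomorphism of $R$ that is the identity near $\partial R$. By Smale's theorem \cite{Sm}, any such diffeomorphism is smoothly isotopic to the identity through diffeomorphisms fixing a neighborhood of $\partial R$. Composing this isotopy with $S^\tau$, we obtain diffeomorphisms $G_E^\tau$ of $R$, smooth in $\tau\in[0,1]$, such that
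\[
G^0_E=\id,\qquad E\circ G_E^1=E'\ \text{ on }R'.
\]
They equal the identity near the horizontal sides of $R$, and they equal $S^\tau$ near the vertical sides.

\emph{Step 3: iteration.} Let $R_{k,i}=b^{-k}(R+i)$ for $k\geq0$ and $i\in\mathbb Z$. We define diffeomorphisms $F^k$ of $\R^2$, starting from $F^0=\id$, such that on each $R_{k,i}$
\begin{equation}\label{tileform}
F^k(\zeta)=m^{-k}J_{k,i}\big(E_{k,i}(b^k\zeta-i)\big)
\end{equation}
for some tile $E_{k,i}$ and rigid motion $J_{k,i}$. Given $F^k$, let
\[
G_k^\tau(\zeta)=b^{-k}\big(i+G^\tau_{E_{k,i}}(b^k\zeta-i)\big)\quad\text{on }R_{k,i},
\]
and let $G_k^\tau$ be the identity for $|\psi|\ge b^{-k}/4$. By Step 2 these pieces form a diffeomorphism of the plane, and $F^{k+1}=F^k\circ G_k^1$ satisfies \eqref{tileform} at level $k+1$.

Choose a smooth $\tau:[0,1]\to[0,1]$ that equals one near $[0,1/m]$ and zero near $1$. Put $F_\sigma=\id$ for $\sigma\geq1$, and
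\begin{equation}\label{Fdef}
F_\sigma=F^k\circ G_k^{\tau(m^k\sigma)}\qquad\text{for }m^{-k-1}\le\sigma\le m^{-k}.
\end{equation}
For $j\ge k$, the maps $G_j^\tau$ preserve each $R_{k,i}$ and fix all other points. Hence, for $\sigma\le m^{-k}$,
\begin{equation}\label{nested}
F_\sigma(R_{k,i})\subset F^k(R_{k,i}),\qquad F_\sigma=F^k\ \text{ on }\{|\psi|\ge b^{-k}/4\}.
\end{equation}
As $F^k(R_{k,i})$ lies in a square of side $m^{-k}$, the maps $F_\sigma$ converge uniformly, as $\sigma\to0$, to a continuous map $F_0$. This map also satisfies \eqref{nested}, which implies \eqref{holder}. It is injective: by \eqref{nested} it separates points of $\{\psi\neq0\}$ from all other points, and two distinct points of $\{\psi=0\}$ lie in disjoint rectangles $R_{k,i}$ for large $k$. Since $F_\sigma-\id$ is uniformly bounded, $F_0$ is also onto, and the claims about homeomorphisms follow.

\emph{Step 4: estimates.} Let $\hat\varrho=\max\{\sigma,|4\psi|^{1/\beta}\}$, which is comparable to $\varrho$. If $\hat\varrho>1$, then $F=\id$. If $m^{-k-1}<\hat\varrho\le m^{-k}$, then the formula in \eqref{Fdef} is valid even for $\sigma<m^{-k-1}$, by \eqref{nested}. Thus, in the variables $(m^k\sigma,b^k\zeta-i)$ and up to a rigid motion, $m^kF$ is one of the three fixed smooth families of embeddings $E\circ G_E^{\tau(\cdot)}$ on the compact set $[0,1]\times R$. Since $b^{-k}=(m^{-k})^\beta$, rescaling gives \eqref{Fest}. Finally, $\partial_\sigma F=0$ if $\sigma\le\hat\varrho/m$.
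\end{proof}

We write $x=(y,z)\in\R^{n-2}\times\R^2$ and introduce a truncation parameter $s\in[0,1]$. With $\sigma=(|y|^2+s^2)^{1/2}$, we set
\[
(\varphi_s,\psi_s)(x)=F_\sigma^{-1}(z).
\]
Let $d_s(x)$ be the positive solution $d$ of
\begin{equation}\label{gauge}
\frac{|y|^2+s^2}{d^2}+\frac{\psi_s^2}{d^{2\beta}}=1,
\end{equation}
and let $d_s=0$ if $\sigma=\psi_s=0$. We omit the index when $s=0$. The set
\[
\Gamma=\{d=0\}=\{0\}\times F_0(\R\times\{0\})
\]
is a curve in the plane $\{y=0\}$. Note that $d_s\ge\sigma\geq\max\{|y|,s\}$ and that $d_s$ is comparable to $\varrho$.

We say that $f$ has \emph{order $\gamma$} if $|D^kf|\le C_kd_s^{\gamma-k}$ for all $k\ge1$ on $\{0<d_s\le2\}$. The map $F$ depends on $\sigma$ only where $\sigma$ is comparable to $d_s$. So \eqref{Fest} shows that $\varphi_s$ and $\psi_s$ have order $\beta$. As a function of $(y,s,\psi_s)\ne0$, the gauge $d_s$ is smooth, and it is multiplied by $t$ under the dilation $(ty,ts,t^\beta\psi_s)$. Therefore $d_s$ has order $1$. If we use $(y,\varphi_s,\psi_s)$ as coordinates, then \eqref{Fest} also gives
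\begin{equation}\label{frame}
|\partial_yx|\le C,\qquad|\partial_\varphi x|+|\partial_\psi x|\le Cd_s^{1-\beta}.
\end{equation}
All these constants are independent of $s$.

As $s\to0$, the functions $\varphi_s,\psi_s,d_s$ converge to $\varphi,\psi,d$ locally uniformly in $\R^n$, and with all derivatives off $\Gamma$. Almost every segment misses $\Gamma$, so bounds for the gradient of a continuous function off $\Gamma$ may be integrated along segments. In particular, $\min\{d,2\}$ is Lipschitz.

\section{Two subsolutions with transversal gradients}\label{sec:pair}

We first construct the profile in the variable $y$. For $(y,\ell)\in\R^{n-2}\times\R$, $(y,\ell)\neq0$, let
\[
\rho=(|y|^2+\ell^2)^{1/2},\qquad P=y_1y_2,\qquad h(y,\ell)=\rho^{\beta-2}P .
\]
In the next lemma, all derivatives are taken with respect to $y$.

\begin{lemma}\label{lem:profile}
There are $\delta>0$ and a smooth positive function $w(y,\ell)$, homogeneous of degree $\beta$, such that the functions $h^\pm=\pm h-\delta w$ satisfy
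\[
\max\{\Delta h^\pm,\Delta_\infty h^\pm\}\ge c>0\qquad\text{on }\{\rho=1\}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=2-\beta\in(0,1/4]$, $J=D^2P$ and $a=y_1^2+y_2^2$. On $\{\rho=1\}$ we have $Dh=Jy-\kappa Py$ and
\[
D^2h=J-\kappa(y\otimes Jy+Jy\otimes y)-\kappa PI+\kappa(\kappa+2)P\,y\otimes y .
\]
Consequently $\Delta h=-PB_1$ and $\Delta_\infty h=PB_2$, where
\begin{align*}
B_1&=\kappa\big(n+2-(\kappa+2)|y|^2\big),\\
B_2&=2-2\kappa a+2\kappa^2P^2-2\kappa(2-\kappa|y|^2)(a-2\kappa P^2)\\
&\qquad-\kappa|Dh|^2+\kappa(\kappa+2)P^2(2-\kappa|y|^2)^2 .
\end{align*}
Here $|Dh|^2=a-4\kappa P^2+\kappa^2P^2|y|^2\le1$ and $0\le a-2\kappa P^2\le1$. Hence $B_1>0$ and $B_2\ge2-7\kappa\ge1/4$. With the positive continuous weight $B=B_1/B_2$ we obtain $\Delta h+B\Delta_\infty h=0$, and so
\begin{equation}\label{lin}
\Delta h^\pm+B\Delta_\infty h^\pm=-\delta\mathcal Lw+O(\delta^2),
\end{equation}
where $\mathcal Lw=\Delta w+B\langle D^2w\,Dh,Dh\rangle+2B\langle D^2h\,Dh,Dw\rangle$.

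Take $w=\rho^\beta(e^{-Mt_1^2}+e^{-Mt_2^2})$ with $t_i=y_i/\rho$ and $M$ large. On $\{\rho=1\}$ we have $Dw=O(\sqrt M)$ and
\[
D^2w=M\sum_{i=1}^2(4Mt_i^2-2)e^{-Mt_i^2}Dt_i\otimes Dt_i+O(\sqrt M).
\]
If $y_1=0$, then $Dh=y_2e_1$, $Dt_1=e_1$, $Dt_2\perp e_1$ and $|Dt_2|\le1$. Since $(4t-2)e^{-t}\le4e^{-3/2}<1$ for $t\ge0$, it follows that $\mathcal Lw\le-M+O(\sqrt M)$ there. The same holds if $y_2=0$.

We fix $M$ and $c_*>0$ so that $\mathcal Lw\le-1$ on $\{\rho=1,\ |P|\le c_*\}$. On this set \eqref{lin} is positive for small $\delta$, so one of $\Delta h^\pm$, $\Delta_\infty h^\pm$ is positive. On $\{\rho=1,\ |P|\ge c_*\}$, the quantities $\Delta h$ and $\Delta_\infty h$ are nonzero and have opposite signs, and this persists for $h^\pm$ if $\delta$ is small. Compactness completes the proof.
\end{proof}

We write $f\in\mathcal S(d_s,C)$ on a set if, on that set,
\[
C^{-1}d_s^{\beta-1}\le|Df|\le Cd_s^{\beta-1},\quad|D^2f|\le Cd_s^{\beta-2},\quad\max\{\Delta f,Nf\}\ge C^{-1}d_s^{\beta-2}.
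\]
For a small $\eta>0$ we define
\[
u_s^\pm(x)=h^\pm\big(y,\eta d_s(x)\big)\pm\eta^\beta\varphi_s(x),
\]
extended by continuity to $\Gamma$ when $s=0$. For $s>0$ these functions are smooth in $\R^n$. From now on $w$ stands for $w(y,\eta d)$. Thus
\[
u^\pm=\pm u^0-\delta w,\qquad\text{where }u^0=h(y,\eta d)+\eta^\beta\varphi .
\]

\begin{proposition}\label{prop:pair}
If $\eta$ is small enough, then $u_s^\pm$ has order $\beta$, and $u_s^\pm\in\mathcal S(d_s,C_0)$ on $\{0<d_s\le2\}$ with $C_0$ independent of $s$. Moreover, on $\{0<d\le2\}$,
\begin{equation}\label{transv}
cd^\beta\le w\le Cd^\beta,\qquad|Du^+\wedge Du^-|\ge cd^{2\beta-2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\ell=\eta d_s$, so that $\eta d_s\le\rho\le2d_s$. The claim about the order, the upper bounds in the definition of $\mathcal S$, and the bounds for $w$ follow by homogeneity.

Next we use that $|D\ell|\le C\eta$ and $|D^2\ell|\le C\eta/\rho$, and that $\eta^\beta|D^k\varphi_s|\le C\eta\rho^{\beta-k}$ for $k=1,2$. With constants independent of $\eta$ and $s$, this gives
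\[
Du_s^\pm=D_yh^\pm+O(\eta\rho^{\beta-1}),\qquad D^2u_s^\pm=D_y^2h^\pm+O(\eta\rho^{\beta-2}),
\]
where the $z$-components of the main terms are zero. By Lemma \ref{lem:profile} we can fix $\eta$, with $\eta^\beta\le1/8$, so that at each point
\[
\Delta u_s^\pm\ge c\rho^{\beta-2}\qquad\text{or}\qquad\Delta_\infty u_s^\pm\ge c\rho^{3\beta-4}.
\]
Since $|Du_s^\pm|\le C\rho^{\beta-1}$, we get $\max\{\Delta u_s^\pm,Nu_s^\pm\}\ge cd_s^{\beta-2}$.

In the coordinates $(y,\varphi_s,\psi_s)$, the gauge $d_s$ does not depend on $\varphi_s$. Thus the vector $X=\partial_\varphi x$ satisfies $\langle Du_s^\pm,X\rangle=\pm\eta^\beta$, and \eqref{frame} yields $|Du_s^\pm|\ge cd_s^{\beta-1}$.

Now let $s=0$ and $Y=\sum_iy_i\partial_{y_i}x+\beta\psi\,\partial_\psi x$. By \eqref{frame}, $|Y|\le Cd$. The function $w$ is multiplied by $t^\beta$ under the dilation $(ty,t^\beta\psi)$, so $\langle Dw,Y\rangle=\beta w$. Since $u^++u^-=-2\delta w$,
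\[
\langle Du^+,X\rangle\langle Du^-,Y\rangle-\langle Du^-,X\rangle\langle Du^+,Y\rangle=-2\delta\beta\eta^\beta w .
\]
The absolute value of the left side is at most $|Du^+\wedge Du^-|\,|X|\,|Y|$, and $|X|\,|Y|\le Cd^{2-\beta}$. This proves \eqref{transv}.
\end{proof}

\section{Corrugations and a common exponent}\label{sec:corr}

By Lemma \ref{lem:select}, each of $u^+$ and $u^-$ is a subsolution for some exponent. However, at a given point one of them may need $p$ close to $2$, while the other needs $p$ large. We remove this conflict by an oscillatory perturbation.

\begin{proposition}\label{prop:corr}
There are smooth functions $Z^\pm$ and $Z_j^\pm$, $j\geq1$, on $\{0<d\le1\}$, and constants $c,C_1$, such that the following holds on this set, with $\tilde u^\pm=u^\pm+Z^\pm$.
\begin{enumerate}
\item[(i)] $Z^\pm$ has order $\beta$, and $|Z^\pm|,|Z_j^\pm|\le\delta w/2$.
\item[(ii)] $Z_j^\pm=0$ for $d\le2^{-j-1}$, and $Z_j^\pm=Z^\pm$ for $d\ge2^{-j+1}$.
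\item[(iii)] The functions $\tilde u^\pm$ and $u^\pm+Z_j^\pm$ belong to $\mathcal S(d,C_1)$.
\item[(iv)] At every point,
\[
\min\{\Delta\tilde u^+,\Delta\tilde u^-\}\ge cd^{\beta-2}\quad\text{or}\quad\min\{N\tilde u^+,N\tilde u^-\}\ge cd^{\beta-2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c_0=1/(4C_0)$, and define
\[
L_\pm=c_0^{-1}d^{2-\beta}\Delta u^\pm,\qquad N_\pm=c_0^{-1}d^{2-\beta}Nu^\pm,\qquad\nu_\pm=Du^\pm/|Du^\pm| .
\]
These functions are bounded and have order zero, and $\max\{L_\pm,N_\pm\}\ge4$. Consider the sets
\[
O_+=\{L_+<4,\ N_-<4\},\qquad O_-=\{L_-<4,\ N_+<4\}.
\]
In $O_+$ we have $N_+\ge4$ and $L_-\ge4$, so the two sets are disjoint. Outside their union, $\min L_\pm\ge4$ or $\min N_\pm\ge4$, and no correction is needed. We construct corrections supported in $O_+$. Those in $O_-$ are obtained by exchanging the indices $+$ and $-$.

\emph{Step 1: localization.} For a small $\delta_1>0$ we take a Whitney cover of $\{0<d\le1\}$ by balls $B_i=B(x_i,\delta_1\varrho_i)$, where $\varrho_i=d(x_i)$. On $B_i$ we have $\varrho_i/2\le d\le2\varrho_i$, and each point lies in at most $M_0=M_0(n)$ of the balls. We choose $\omega_i,\tilde\omega_i\in C_c^\infty(B_i)$ with values in $[0,1]$ such that
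\[
\sum_i\omega_i=1\ \text{ on }\{0<d\le1\},\qquad\tilde\omega_i=1\ \text{ on }\operatorname{supp}\omega_i ,
\]
and such that their $k$-th derivatives are bounded by $C_k(\delta_1)\varrho_i^{-k}$.

Let $e_i$ be the normalized projection of $\nu_-(x_i)$ onto $\nu_+(x_i)^\perp$. The vectors $\nu_\pm$ oscillate by at most $C\delta_1$ on $B_i$. By \eqref{transv}, there is $c_1>0$, independent of small $\delta_1$, such that
\begin{equation}\label{angles}
\langle e_i,\nu_+\rangle^2\le C\delta_1^2,\qquad\langle e_i,\nu_-\rangle^2\ge c_1\qquad\text{on }B_i .
\end{equation}

Let $\vartheta,\tilde\vartheta:\R\to[0,1]$ be smooth, with $\vartheta=1$ on $(-\infty,2]$, $\vartheta=0$ on $[3,\infty)$, $\tilde\vartheta=1$ on $(-\infty,3]$ and $\tilde\vartheta=0$ on $[7/2,\infty)$. The functions
\[
\theta=\vartheta(L_+)\vartheta(N_-),\qquad\tilde\theta=\tilde\vartheta(L_+)\tilde\vartheta(N_-)
\]
have order zero and are supported in $O_+$. Moreover, $\tilde\theta=1$ wherever $\theta\neq0$.

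\emph{Step 2: the corrections.} We set
\[
a=\frac1{4M_0},\qquad A=2\sup|L_+|+4,\qquad H=\frac{2\sup|N_-|+6}{ac_1}.
\]
If $I\subset\R/\mathbb Z$ is a sufficiently short open interval, there are smooth $1$-periodic functions $f,\tilde f$ such that
\[
f''=1\ \text{ outside }I,\qquad\tilde f''\ge-1\ \text{ everywhere},\qquad\tilde f''\ge H\ \text{ on }I .
\]
None of these choices depends on $\delta_1$. For $\eps>0$, let $t_i=\langle e_i,x\rangle/(\eps\varrho_i)$ and define, in $O_+$,
\[
Z^+=c_0A\eps^2\sum_i\varrho_i^\beta\,\theta\omega_if(t_i),\qquad Z^-=c_0a\eps^2\sum_i\varrho_i^\beta\,\tilde\theta\tilde\omega_i\tilde f(t_i).
\]
Let $Z_j^\pm$ be the sums over the indices with $\varrho_i\ge2^{-j}$. Then (ii) holds, and $Z^\pm$ has order $\beta$. Also $Z^\pm=O(\eps^2d^\beta)$ and $DZ^\pm=O(\eps d^{\beta-1})$, and the same bounds hold for $Z_j^\pm$. This gives (i) and the gradient bounds in (iii) for small $\eps$.

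In $D^2Z^\pm$, every term is $O(\eps d^{\beta-2})$ except those in which both derivatives fall on $f$ or $\tilde f$. This gives the Hessian bound in (iii). Let $\gamma_i=(\varrho_i/d)^{\beta-2}$, which lies in $[1/2,2]$ on $B_i$. Up to errors $O(\eps)$, the normalized quantities for $\tilde u^\pm$ are
\begin{align*}
\tilde L_+&=L_++A\theta\sum_i\omega_i\gamma_if''(t_i),\\
\tilde N_+&=N_++A\theta\sum_i\omega_i\gamma_if''(t_i)\langle e_i,\nu_+\rangle^2,\\
\tilde L_-&=L_-+a\tilde\theta\sum_i\tilde\omega_i\gamma_i\tilde f''(t_i),\\
\tilde N_-&=N_-+a\tilde\theta\sum_i\tilde\omega_i\gamma_i\tilde f''(t_i)\langle e_i,\nu_-\rangle^2 .
\end{align*}
By \eqref{angles}, we can fix $\delta_1$ so small that the sum in $\tilde N_+$ contributes at least $-1/2$. We then fix $\eps$ so small that the errors $O(\eps)$ are at most $1/2$. By the choice of $a$, the sums in $\tilde L_-$ and $\tilde N_-$ also contribute at least $-1/2$. Hence
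\begin{equation}\label{kept}
\tilde N_+\ge7/2,\qquad\tilde L_-\ge7/2,\qquad\tilde N_-\geq N_--1/2\qquad\text{in }O_+ .
\end{equation}
These bounds are equally valid for the partial sums, and (iii) follows.

\emph{Step 3: proof of {\rm(iv)}.} By \eqref{kept}, it suffices to show that $\tilde N_-\ge3/2$ or $\tilde L_+\ge3/2$ at each point of $O_+$.

Suppose first that $\theta\omega_i\neq0$ and $t_i\in I$ for some $i$. Then $\tilde\theta\tilde\omega_i=1$, and \eqref{angles} gives
\[
\tilde N_-\ge N_--1/2+ac_1H/2\ge2 .
\]
Otherwise $f''(t_i)=1$ in every nonzero term of $\tilde L_+$, so that $\tilde L_+\ge L_++A\theta/2$. If $\theta=1$, this is at least $2$. If $\theta<1$, then $L_+>2$ or $N_->2$. In the first case $\tilde L_+>2$, and in the second case $\tilde N_->3/2$ by \eqref{kept}.
\end{proof}

We extend $Z^\pm$ and $Z_j^\pm$ by zero to $\Gamma$. Since $|D\tilde u^\pm|\le Cd^{\beta-1}$, the functions $\tilde u^\pm$ are of class $C^1$, and
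\begin{equation}\label{onGamma}
\tilde u^\pm=\pm\eta^\beta\varphi,\qquad D\tilde u^\pm=0\qquad\text{on }\Gamma .
\end{equation}

\section{Going to the limit: smooth exponents and their game values}\label{sec:limit}

Let
\[
\mathcal C=\{d\le1,\ |\varphi|\le2\},\qquad K=\Gamma\cap\mathcal C,\qquad x_0=(0,F_0(0,0)).
\]
The set $\mathcal C$ is compact, and $K$ is a Jordan arc.

\begin{lemma}\label{lem:exponents}
There are $\Lambda>1$, numbers $s_j\to0$, and exponents $p,p_j^\pm$ with values in $[2+1/\Lambda,2+\Lambda]$ that satisfy {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main}. There are also smooth functions $u_j^\pm$ converging uniformly to $\tilde u^\pm$ on $\mathcal C_0=\{d\le1/2,\ |\varphi|\le1\}$, such that $0<|Du_j^\pm|\le C$ and
\begin{equation}\label{strict}
\Delta_p^N\tilde u^\pm\ge cd^{\beta-2}\ \text{ on }\mathcal C_0\setminus K,\qquad\Delta^N_{p_j^\pm}u_j^\pm\ge cd_{s_j}^{\beta-2}\ \text{ on }\mathcal C_0 .
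\end{equation}
The constants $c,C$ do not depend on $j$.
\end{lemma}

\begin{proof}
Fix $j$. On the compact set $\mathcal C\cap\{d\ge2^{-j-1}\}$ we have $u_s^\pm\to u^\pm$ in $C^2$ and $d_s\to d$ as $s\to0$. On the rest of $\mathcal C$ we have $Z_j^\pm=0$. By Propositions \ref{prop:pair} and \ref{prop:corr}, there is $C_2$, independent of $j$, such that
\[
u_s^\pm+Z_j^\pm\in\mathcal S(d_s,C_2)\quad\text{on }\mathcal C
\]
for all sufficiently small $s>0$.

We now apply Lemma \ref{lem:select} to suitably normalized values of $\Delta$ and $N$, with one large $\Lambda$ for all of them. For the pair $\tilde u^\pm$, Proposition \ref{prop:corr}(iv) gives a smooth exponent $p_0$ of order zero on $\{0<d\le1\}$ such that $\Delta^N_{p_0}\tilde u^\pm\ge cd^{\beta-2}$. For the single function $u_j^\pm=u^\pm_{s_j}+Z_j^\pm$, with $s_j\in(0,1/j)$ small, we get a smooth exponent $q_j^\pm$ on $\mathcal C$ such that $\Delta^N_{q_j^\pm}u_j^\pm\ge cd_{s_j}^{\beta-2}$. By Proposition \ref{prop:corr}(ii), we may take $s_j$ so small that also
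\[
\Delta^N_{p_0}u_j^\pm\ge\tfrac c2d_{s_j}^{\beta-2}\qquad\text{on }\mathcal C\cap\{d\ge2^{-j+1}\}.
\]

Choose $\chi\in C_c^\infty(\{d<1,\ |\varphi|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on $\mathcal C_0$. Let $\chi_j$ be a smooth function of $d$ with values in $[0,1]$, equal to one for $d\le2^{-j+1}$ and to zero for $d\ge2^{-j+2}$. We define
\[
p=3+\chi(p_0-3),\qquad p_j^\pm=3+\chi\big(\chi_jq_j^\pm+(1-\chi_j)p_0-3\big),
\]
and put $p=3$ on $K$. The operator is affine in the exponent, so \eqref{strict} holds. The functions $p_j^\pm$ are smooth, and they differ from $p$ only in the compact sets $\mathcal C\cap\{d\le2^{-j+2}\}$, which decrease to $K$. Passing to a subsequence gives (ii). The uniform convergence of $u_j^\pm$ follows from Proposition \ref{prop:corr}(i) and (ii).

Finally, $|Dp|\le C/d$ on $\mathcal C\setminus K$. By \eqref{Fest}, $dx\le Cd^{2-2\beta}\,dy\,d\varphi\,d\psi$. The set $\{d\le t\}$ has measure $Ct^{n-2+\beta}$ in the variables $(y,\psi)$. Therefore $1/d\in L^q(\mathcal C)$ for every $q<n-\beta$, and in particular for $q=n-2$. Almost every line parallel to a coordinate axis misses $K$, so $p\in W^{1,n-2}_{\rm loc}(\R^n)$.
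\end{proof}
```

```latex
\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the exponents of Lemma \ref{lem:exponents} and the pay-off
\[
g=1+\max\big\{-\tfrac12,\min\{\tfrac12,\chi u^0\}\big\}.
\]
This function is Lipschitz, takes values in $[1/2,3/2]$, and satisfies $g(x_0)=1$. It remains to prove (iii).

Let $\Omega=\{d<\delta_0,\ |\varphi|<1\}$, where $\delta_0<1/2$ is small, and let $\Phi(t)=t-t^2$. Recall that $\eta^\beta\le1/8$, and that $u^0$ and $\pm\tilde u^\pm$ differ from $\eta^\beta\varphi$ by $O(d^\beta)$. For small $\delta_0$ and large $j$ we therefore have on $\ol\Omega$
\[
g=1+u^0,\qquad|\tilde u^\pm|,\,|u_j^\pm|\le1/4,\qquad d_{s_j}\le2\delta_0 ,
\]
and $|\tilde u^\pm|\ge\eta^\beta/2$ where $|\varphi|=1$. In this range $1/2\le\Phi'\le3/2$. By \eqref{chain} and \eqref{strict},
\begin{equation}\label{margin}
\Delta^N_{p_j^\pm}\Phi(u_j^\pm)+\langle\mu,D\Phi(u_j^\pm)\rangle\ge c\delta_0^{\beta-2}-C(1+|\mu|)\ge2+2r\quad\text{in }\Omega,
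\end{equation}
provided that $\delta_0$ is small enough. Here we use $\beta<2$. The same inequality holds for $p$ and $\tilde u^\pm$ in $\Omega\setminus K$. We fix such a $\delta_0$.

By Proposition \ref{prop:corr}(i), $\tilde u^\pm\le\pm u^0-\delta w/2$. On $\partial\Omega$ we have either $d=\delta_0$, and then $w\geq c\delta_0^\beta$, or $|\varphi|=1$, and then $(\tilde u^\pm)^2\ge\eta^{2\beta}/4$. Thus there is $c_2>0$ such that
\begin{equation}\label{boundary}
\Phi(\tilde u^\pm)\le\pm(g-1)\ \text{ on }\ol\Omega,\qquad\Phi(\tilde u^\pm)\le\pm(g-1)-3c_2\ \text{ on }\partial\Omega .
\end{equation}
By \eqref{modulus}, we can choose $0<T_0\le\min\{c_2,T/2,1/2\}$, independent of $j$, such that $|U_{p_j^\pm}-g|\le c_2$ for $t\ge T-T_0$.

Fix a sign, and let
\[
V_j=\pm(U_{p_j^\pm}-1),\qquad W_j=\Phi(u_j^\pm)+(T-t)-\eps_j,
\]
where $\eps_j=\max_{\ol\Omega}|\Phi(u_j^\pm)-\Phi(\tilde u^\pm)|\to0$. By \eqref{boundary}, $W_j\le V_j$ on $\ol\Omega\times\{T\}$ and on $\partial\Omega\times[T-T_0,T]$. We claim that $W_j\le V_j$ on all of $\ol\Omega\times[T-T_0,T]$.

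If not, then for small $\eps>0$ the function
\[
W_j-\frac{\eps}{t-T+T_0}-V_j
\]
attains a positive maximum in $\Omega\times(T-T_0,T)$. The equation is odd in $u$, and $0\le U_{p_j^\pm}\le3/2$. Hence $V_j$ is a viscosity supersolution of
\[
\partial_tV+\Delta^N_{p_j^\pm}V+\langle\mu,DV\rangle=3r/2 .
\]
At the maximum point the test function has a nonzero gradient, and its time derivative is at least $-1$. So \eqref{margin} gives $1+2r\le3r/2$, which is impossible. This proves the claim.

Since $\tilde u^\pm(x_0)=0$, evaluating at $x_0$ yields
\[
\pm\big(U_{p_j^\pm}(x_0,t)-g(x_0)\big)\ge T-t-2\eps_j\qquad\text{for }t\in[T-T_0,T].
\]
We let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\theta\in[0,1]$, let $p_j^\theta=(1-\theta)p_j^-+\theta p_j^+$. By Lemmas \ref{lem:compact} and \ref{lem:stable}, and by uniqueness for Lipschitz exponents, $U_{p_j^\theta}(x_0,t)$ depends continuously on $\theta$. For large $j$, Theorem \ref{thm:main}(iii) therefore provides $\theta_j$ for which this value equals $\xi$. The exponents $p_j^{\theta_j}$ converge to $p$ outside the null set $K$. By Lemma \ref{lem:compact}, a subsequence of the corresponding values converges to a good solution. It is a viscosity solution by Lemma \ref{lem:stable}, and it attains the terminal data by \eqref{modulus}.
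\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
With $\Omega$, $T_0$ and $\Phi$ as above, let
\[
\underline w=1+\Phi(\tilde u^+)+(T-t),\qquad\ol w=1-\Phi(\tilde u^-)-(T-t).
\]
These functions are of class $C^1$ and take values in $[0,2]$. Property (i) follows from \eqref{margin} for $p$ and $\tilde u^\pm$. Property (iii) follows from \eqref{boundary}, from $T_0\le c_2$, and from $\underline w(x_0,t)-\ol w(x_0,t)=2(T-t)$.

To prove (ii), let $x_1=(0,F_0(\varphi_1,0))\in K\cap\Omega$ and $x_\xi'=(0,F_0(\varphi_1+\xi,0))$. By \eqref{onGamma}, a $C^2$ function touching $\Phi(\tilde u^\pm)$ at $x_1$ has zero gradient there. By \eqref{holder}, its increment from $x_1$ to $x_\xi'$ is $O(|\xi|^{2/\beta})=o(|\xi|)$. On the other hand, by \eqref{onGamma} the increment of $\Phi(\tilde u^\pm)$ is
\[
\pm\Phi'(\tilde u^\pm(x_1))\,\eta^\beta\xi+o(|\xi|).
\]
Since $\Phi'\geq1/2$ and $\xi$ may have either sign, touching is impossible from either side.
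\end{proof}

\end{document}
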